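\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{teo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\mF}{\mathbb F}
\newcommand{\cF}{\mathscr F}
\newcommand{\cG}{\mathscr G}
\newcommand{\cL}{\mathscr L}
\newcommand{\cN}{\mathscr N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rW}{\mathrm W}
\newcommand{\CW}{\mathrm{CW}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\ttC}{\mathtt C}
\newcommand{\sy}[1]{\langle #1\rangle}

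\begin{document}

\title{The isogeny conjecture in rank one: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbes and Saito computed the slope and the micro-local support of a rank one
sheaf on a complete trait of characteristic $p>0$ in terms of the conductors of
Kato and Matsuda. We prove the logarithmic and non-logarithmic forms of their
theorem by one short argument. It rests on an identity for a single
Teichm\"uller vector, and it uses neither the structure of the graded pieces of
the filtrations of Kato and Matsuda nor a purity theorem.
\end{abstract}

\keywords{Local fields, ramification, nearby cycles, Witt vectors, refined Swan conductor.}
\subjclass[2020]{Primary 11S15, secondary 14F20}

\maketitle

\section{Introduction}

Let $S$ be a complete trait over a perfect field $k$ of characteristic $p>0$,
with residue field finitely generated over $k$. Let $\cF$ be an \'etale sheaf on
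its generic point with a single slope $r$. In \cite{AS09}, Abbes and Saito dilate
$S\times_kS$ along the diagonal with thickness $r$. The special fibre of the
dilatation is a vector space, and they denote by $\ttC_r(\cF)$ the support of the
Fourier transform of the nearby cycles of $\mathrm{pr}_1^*\cF$. Their
\emph{isogeny conjecture}, which also has a logarithmic form, predicts that this
set is finite and avoids the origin. Their main result
\cite[9.10 and 9.11]{AS09} concerns rank one: the slope is given by the conductor
of Matsuda \cite{Ma} (resp.\ Kato \cite{Ka}), and $\ttC_r(\cF)$ is the point given
by the refined Swan conductor. This is Theorem \ref{main} below.

The original proof treats the two forms separately. In each, it determines the
graded pieces of the filtration on characters by means of the groups
$\mathrm B_i\Omega^1$ and $p$-bases. It then estimates universal Witt polynomials
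at the generic point of the special fibre, and extends the result by
Zariski--Nagata purity on an algebraic model.

The comparison has been revisited several times. Yatagawa \cite{Ya} treats the
non-logarithmic case, including the smallest conductor, with sheaves of Witt
vectors; she uses the injectivity theorems of Kato and Matsuda and Saito's
characteristic form. Kato and Saito \cite{KS} prove the logarithmic comparison in
any characteristic, using Epp's theorem to reduce to residue fields of
$p$-rank one. Saito \cite{Sa20} deduces the non-logarithmic comparison from the
logarithmic theorem for perfect residue fields, Matsuda's theory, and the
invariance of ramification groups under tangentially dominant extensions. For the
logarithmic conjecture in arbitrary rank, see \cite{Sa09}.

Our proof works with one Teichm\"uller vector at a time. Give the vector $[a]$ of
length $j+1$ the \emph{weight}
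\[
-p^j\ord(a)+(\text{order of the pole of }d\log a).
\]
The pole may be measured in $\Omega^1(\log)$ or in $\Omega^1$. The first choice
gives Kato's filtration and the second gives Matsuda's, so the two cases become
one. If $a(1+y)$ and $a$ are the two pull-backs of $a$ to the dilatation, then
\[
[a(1+y)]-[a]=(ay,\ a^py,\ \dots,\ a^{p^j}y),
\]
up to a factor congruent to $1$ modulo $y$ in each component. For weight at most
$r$, the last component is integral and the others vanish on the special fibre.
So the two pull-backs of a character differ, along the whole special fibre, by
the Artin--Schreier class of a linear form. The slope and the support are both
read off from this formula. It remains to find one representative of the
character whose linear form is non-zero, and the usual Artin--Schreier reduction
provides it.

The idea of computing the difference of the two pull-backs of a Witt vector is
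that of Abbes and Saito. Its regularity on the whole dilatation is also exploited
in \cite{Ya} and by R\"ulling and Saito \cite{RS}. The use of the Cartier operator
in Lemma \ref{nonzero} is found, for the logarithmic case, in Leal
\cite[Lemma 2.4]{Le}. What we add is the common weight, the reduction to the
identity above, and an order of argument in which nothing has to be known about
refined Swan conductors: that they are well defined and non-zero comes out of the
proof. From ramification theory, the proof of Theorem \ref{main} takes only the
definitions. The other tools are henselian pairs, smooth base change, and
N\'eron's desingularization for discrete valuation rings, which replaces the
theorem of Fujiwara and Gabber used in \cite{AS09}.

Sections \ref{not} and \ref{dil} set up the notation and the dilatation. The
theorem is stated in Section \ref{stat} and proved in Sections \ref{asw} and
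\ref{proof}. Section \ref{perf} is a complement, not needed for the theorem. It
recovers in the same setting the remaining case of the conjecture treated in
\cite{AS09}, that of a perfect residue field.

\section{Notation and conventions}\label{not}

\subsection{}\label{fields}
Let $R$ be a complete discrete valuation ring containing the perfect field $k$,
with residue field $F$ finitely generated over $k$. Write $K$ for its fraction
field, $\pi$ for a uniformizer, and $\ord$ for the valuation with $\ord\pi=1$. Let
$\overline K$ be a separable closure, with Galois group $G$, ring of integers
$\overline R$ and residue field $\overline F$. Put $S=\Spec R$ and
$\eta=\Spec K$, and fix a $k$-isomorphism $R=F[[\pi]]$. A $p$-basis
$t_1,\dots,t_{d-1}$ of $F$, together with $t_d=\pi$, is a $p$-basis of $R$. We
have two lattices in $\Omega^1_K$,
\[
\Omega^1_R=(R\otimes_F\Omega^1_F)\oplus R\,d\pi\ \subset\
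\Omega^1_R(\log)=(R\otimes_F\Omega^1_F)\oplus R\,d\log\pi .
\]

\subsection{}\label{cases}
We treat two cases together. In the \emph{ordinary case}, $M=\Omega^1_R$ and
$(G^j)$ is the non-logarithmic ramification filtration of \cite{AS02}. In the
\emph{logarithmic case}, $M=\Omega^1_R(\log)$ and $(G^j)$ is the logarithmic one.
In both, $G^{j+}$ is the closure of $\bigcup_{i>j}G^i$, and
\[
E_r=\pi^{-r}M/\pi^{-r+1}M .
\]
An integer $r$ is \emph{admissible} if $r\geq1$ in the logarithmic case, and if
$p(r-1)\geq r+1$ in the ordinary case. The latter condition means that $r\geq3$,
or that $r=2$ and $p\neq2$.

\subsection{}\label{witt}
For an $\mF_p$-algebra $A$, let $\CW(A)$ be the inductive limit of the groups
$\rW_{m+1}(A)$ under the Verschiebung $\mathrm V$. The \emph{symbol} $\sy a_j$ is
the image in $\CW(A)$ of the Teichm\"uller vector
$[a]=(a,0,\dots,0)\in\rW_{j+1}(A)$. Thus
\[
(a_m,\dots,a_1,a_0)=\sy{a_m}_m+\dots+\sy{a_0}_0 ;
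\]
we call the $a_j$ the components of this vector. We identify $A$ with
$\rW_1(A)\subset\CW(A)$. Artin--Schreier--Witt theory gives a functorial
homomorphism
\[
\delta\colon\CW(A)\to\mathrm H^1(\Spec A,\mQ/\mZ).
\]
Here $\mZ/p^{m+1}\mZ$ is identified with $p^{-m-1}\mZ/\mZ$, and $\delta(x)$ is the
character $\sigma\mapsto\sigma y-y$, where $(\mathrm F-1)y=x$. For $A=K$, the
image consists of all characters of $p$-power order. The homomorphisms
$\mathrm F^md\colon\rW_{m+1}(K)\to\Omega^1_K$ define a homomorphism
\[
\omega\colon\CW(K)\to\Omega^1_K,\qquad \omega(\sy a_j)=a^{p^j}d\log a .
\]

\subsection{}\label{fourier}
Let $\Lambda$ be a noetherian ring with connected spectrum, killed by an integer
prime to $p$, and let $\psi\colon\mF_p\to\Lambda^\times$ be a non-trivial
character. Since $\mu_p$ is \'etale over $\Lambda$, the element $\psi(1)-1$ is a
unit. For a linear form $\ell$ on a vector space $V$ over $\overline F$, let
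$\cN(\ell)$ be the rank one sheaf on $V$ with monodromy character
$\psi\circ\delta(\ell)$.

We normalize the Fourier transform as in \cite{La}. Its kernel $\cL_\psi$ comes
from the Lang torsor through $\psi^{-1}$, so that $\cN(\ell)=\cL_\psi(-\ell)$. The
stalk at $\xi$ of the transform of $\cN(\ell)$ is, up to a shift,
$\mathrm R\Gamma_c(V,\cL_\psi(\xi-\ell))$. Hence \emph{the support of this
transform is the point $\ell$}.

\section{Dilatation of the diagonal}\label{dil}

\subsection{}\label{defA}
Fix an admissible integer $r$. In $K\otimes_kK$, write $a$ for $1\otimes a$ and
$\tau a$ for $a\otimes1$. In the ordinary case, let $A$ be the $R$-subalgebra
generated by the elements $(\tau a-a)/\pi^r$ for $a\in R$. In the logarithmic
case, adjoin also $\pi/\tau\pi$ and $(\tau\pi/\pi-1)/\pi^r$.

These rings are the blow-up charts that define the dilatations
$(S\times_kS)_{(D)}$ and $(S\times^{\log}_kS)_{(D)}$ of \cite{AS09}, for
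$D=\Spec(R/\pi^r)$. The $R$-algebra structure is the second projection, and
$\tau\colon R\to A$ is the first.

\begin{lem}\label{smooth}
The $R$-algebra $A$ is a filtered inductive limit of smooth $R$-algebras, and
$A/\pi A=\Sym_FE_r$. The reduction of $(\tau a-a)/\pi^r$ is the class of
$\pi^{-r}da$. In the logarithmic case, the reduction of $(\tau\pi/\pi-1)/\pi^r$ is
the class of $\pi^{-r}d\log\pi$.
\end{lem}

Put $R_0=F[\pi]_{(\pi)}$, and define $A_0$ like $A$, using only $a\in R_0$. The
ring $R_0\otimes_kR$, with $(\tau\pi/\pi)^{\pm1}$ adjoined in the logarithmic
case, is a localization of a smooth $R$-algebra. Its diagonal section has conormal
module $M$. In \'etale coordinates $Z_i$ along this section, passing to $A_0$ is
the substitution $Z_i=\pi^rT_i$. So $A_0$ is a localization of a smooth
$R$-algebra, and its reduction is as stated.

Since $R$ is flat over $R_0$, the ring $R\otimes_{R_0,\tau}A_0$ embeds in
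$K\otimes_kK$. Its image is $A$, because $R=R_0+\pi^NR$ for $N>r$ and
\[
\bigl(\tau(\pi^Nb)-\pi^Nb\bigr)/\pi^r=\pi^{N-r}\bigl((\tau\pi/\pi)^N\tau b-b\bigr).
\]
As $\tau\pi\in\pi A_0$, we get $A/\pi A=A_0/\pi A_0$. The displayed element
reduces to $0$, so the formula for reductions holds for every $a\in R$.

Finally we use N\'eron's desingularization (\cite[\S4]{Ar}, \cite[Tag 0BJ1]{St}):
an extension of discrete valuation rings of ramification index one, with separable
extensions of fraction fields and of residue fields, is a filtered inductive limit
of smooth algebras. It applies to $R_0\subset R$, since $F(\pi)$ and $K$ have a
common $p$-basis. The first assertion follows by base change to $A_0$. \qed

\subsection{}\label{defB}
Let $B$ be the henselization of $A$ along $\pi A$. It has no $\pi$-torsion,
$B/\pi B=\Sym_FE_r$, and $1+\pi B\subset B^\times$. Reduction modulo $\pi$ is an
equivalence on finite \'etale algebras \cite[Tag 09ZS]{St}. Since $r$ is
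admissible, $\tau\pi/\pi\in1+\pi B$, so $\tau$ extends to
\[
\tau\colon K\to B[1/\pi].
\]

Let $V_r=\Spec(A\otimes_R\overline F)$. It is a vector space whose dual has
$E_r\otimes_F\overline F$ as its set of $\overline F$-points. For a constructible
sheaf $\cF$ of flat $\Lambda$-modules on $\eta$, let $\cF_!$ be its extension by
zero to $S$. We denote by $\nu_r(\cF)$ the complex on $V_r$ of nearby cycles of
$\tau^*\cF_!$ for $\Spec A\to S$.

\begin{cor}\label{nearby}
Suppose that $\tau^*\cF$ is isomorphic, over $B\otimes_R\overline K$, to the
restriction of a locally constant constructible sheaf $\cG$ of flat
$\Lambda$-modules on $\Spec B$. Then $\nu_r(\cF)\simeq\cG|V_r$.
\end{cor}

Nearby cycles depend only on the strict localizations along the special fibre, so
we may replace $A$ by $B$. Let $\jmath$ be the inclusion of
$\Spec(B\otimes_R\overline K)$ in $\Spec(B\otimes_R\overline R)$. By \ref{smooth},
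smooth base change and passage to the limit \cite[XVI \S1, VII \S5]{SGA4}, we have
$\mathrm R\jmath_*\Lambda=\Lambda$. Hence $\mathrm R\jmath_*\jmath^*\cG=\cG$. \qed

\subsection{}\label{tubes}
We recall the definition of $G^j$ in these terms. Put $T_i=(\tau t_i-t_i)/\pi^r$,
except that $T_d=(\tau\pi/\pi-1)/\pi^r$ in the logarithmic case. The $T_i$ reduce
to a basis of $E_r$, so the $\pi$-adic completion of $B$ is the ring
$R\sy T=R\sy{T_1,\dots,T_d}$ of restricted power series. For a rational number
$j\geq r$, the tubular neighbourhood of radius $j$ of the diagonal is the polydisc
\[
D_j=\{\ord T_i\geq j-r\ \text{for all }i\}.
\]

Let $L/K$ be a finite Galois extension, with ring of integers $R_L$. The
filtration is defined so that $\mathrm{Gal}(L/K)/G^j$ is the set of geometric
components of the tubular neighbourhood of radius $j$ of $\Spec R_L$, in any
formally smooth (resp.\ log smooth) embedding; see \cite{AS02,AS03} and
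\cite[\S\S1.1--1.2]{Sa09}. Take the embedding obtained by pulling back the
completed (logarithmic) self-product of $S$ along $\Spec R_L\to S$ in the first
factor. The neighbourhood is then the covering of $D_j$ defined by
$L\otimes_{K,\tau}K\sy T$. For a character $\chi$ of $G$, the definition therefore
reads
\begin{equation}\label{crit}
\chi(G^j)=0\iff\tau^*\chi\ \text{vanishes on $D_j\otimes_KK'$ for some finite $K'/K$.}
\end{equation}

\section{Statement of the theorem}\label{stat}

\subsection{}
Let $\cF$ be as in \ref{defB}, with geometric stalk $\cF_{\bar\eta}$. A rational
number $j\geq0$ is a \emph{critical slope} of $\cF$ if
$(\cF_{\bar\eta})^{G^j}\neq(\cF_{\bar\eta})^{G^{j+}}$. The set $\ttC_r(\cF)$ is the
support of the Fourier transform of $\nu_r(\cF)$. One may also define it, as in
\cite{AS09}, with $\mathscr Hom(\mathrm{pr}_2^*\cF,\mathrm{pr}_1^*\cF_!)$ in place
of $\tau^*\cF_!$. The support is the same, since $\mathrm{pr}_2^*\cF$ is constant
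on the geometric generic fibre.

\subsection{}\label{conductors}
Kato's subgroup $\fil_r\rW_{m+1}(K)$ consists of the vectors $(a_m,\dots,a_0)$
with $-p^j\ord a_j\leq r$ for all $j$. Matsuda's variant is
\[
\fil'_{r-1}\rW_{m+1}(K)=\fil_{r-1}\rW_{m+1}(K)+\mathrm V^{m+1-m'}\fil_r\rW_{m'}(K),
\]
where $m'=\min(\ord_pr,m+1)$. Let $\Fil_r\subset\CW(K)$ be the union over $m$ of
the groups $\fil_r$ in the logarithmic case ($r\geq0$), and of the groups
$\fil'_{r-1}$ in the ordinary case ($r\geq1$). For $r\geq1$ and $x\in\Fil_r$, the
form $\omega(x)$ lies in $\pi^{-r}M$ (see \ref{gen}). We denote its class by
\[
\ell_r(x)\in E_r .
\]

The \emph{conductor} of a character $\chi\in\mathrm H^1(K,\mQ/\mZ)$ is the least
$r$ such that the $p$-primary part of $\chi$ is $\delta(x)$ for some $x\in\Fil_r$.
In the notation of \cite{AS09}, it is $\sw(\chi)$ in the logarithmic case and
$\sw'(\chi)+1$ in the ordinary case. When it is admissible, the \emph{refined Swan
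conductor} is
\[
\rsw(\chi)=-\ell_r(x).
\]
It is written $\rsw'(\chi)$ there in the ordinary case. Its independence of $x$
will follow from \ref{slope}.

\begin{teo}[Abbes--Saito]\label{main}
Let $n$ be a multiple of $p$, and let
$\iota\colon\frac1n\mZ/\mZ\to\Lambda^\times$ be an injective homomorphism with
$\iota(1/p)=\psi(1)$. Let $\chi\colon G\to\frac1n\mZ/\mZ$ be a character whose
conductor $r$ is admissible, and let $\cF$ be the rank one sheaf on $\eta$ defined
by $\iota\circ\chi$. In both the ordinary and the logarithmic case:

{\rm(i)} The integer $r$ is the only critical slope of $\cF$.

{\rm(ii)} We have $\rsw(\chi)\neq0$ and $\nu_r(\cF)\simeq\cN(-\rsw(\chi))$. Hence
$\ttC_r(\cF)$ is the single point $-\rsw(\chi)$, and $\cF$ satisfies the isogeny
conjecture.
\end{teo}

The proof is completed in \ref{end}. The hypothesis holds when $\sw'(\chi)>1$ in
the ordinary case, and when $\sw(\chi)\geq1$ in the logarithmic case. So the
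theorem contains \cite[9.10 and 9.11]{AS09}. It also covers $\sw'(\chi)=1$ for odd
$p$.

\section{Weights of Witt vectors}\label{asw}

\subsection{}
For $a\in K^\times$, put $\varepsilon(a)=1$ if we are in the ordinary case and
$p\nmid\ord a$, and put $\varepsilon(a)=0$ otherwise. Then
$d\log a\in\pi^{-\varepsilon(a)}M$. The \emph{weight} of the symbol $\sy a_j$ is
\[
-p^j\ord a+\varepsilon(a).
\]

\begin{lem}\label{gen}
For $r\geq1$, the group $\Fil_r$ is generated by the symbols of weight at most
$r$. In particular $\omega(\Fil_r)\subset\pi^{-r}M$.
\end{lem}

A vector is the sum of the symbols of its components, which settles the
logarithmic case. For the same reason, Matsuda's group is generated by the symbols
with $-p^j\ord a\leq r-1$, together with those with $-p^j\ord a=r$ and
$j<\ord_pr$. When $-p^j\ord a=r$, the condition $j<\ord_pr$ means that
$p\mid\ord a$. \qed

\subsection{}\label{reduce}
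The \emph{leading term} of $a\in K^\times$ is the first term $c\pi^{\ord a}$ of
its Laurent series. Call $x\in\CW(K)$ \emph{reduced} if each component either lies
in $R$ or has a leading term that is not a $p$-th power.

Every class modulo $(\mathrm F-1)\CW(K)$ contains a reduced vector. Indeed,
suppose that $a_j\notin R$ has leading term $b^p$. Subtracting
$(\mathrm F-1)\sy b_j$ leaves $a_i$ unchanged for $i>j$, and replaces $a_j$ by
$a_j-b^p+b$, which has larger valuation. After finitely many steps the $j$-th
component is as required, and we go on to $j-1$.

\begin{lem}\label{nonzero}
Let $x=\sum_j\sy{a_j}_j$ be reduced and not in $\CW(R)$. Let $r$ be the largest
weight of its non-zero terms. Then $\ell_r(x)\neq0$.
\end{lem}

Let $N=\max_j(-p^j\ord a_j)\geq1$, and let $J$ be the set of indices where this
maximum is attained. For $j\in J$, let $\xi_j=c_j\pi^{\ord a_j}$ be the leading
term of $a_j$. Since $d\log(1+\pi R)\subset\pi\Omega^1_R(\log)$, we have
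\[
\omega(x)\equiv\omega_0:=\sum_{j\in J}\xi_j^{p^j}d\log\xi_j
\mod\pi^{1-N}\Omega^1_R(\log).
\]
The Cartier operator sends the closed form $\xi^{p^j}d\log\xi$ to
$\xi^{p^{j-1}}d\log\xi$ if $j\geq1$, and to $0$ if $j=0$. Applied $h=\max J$ times
to $\omega_0$, it gives $d\xi_h$. This is non-zero because $\xi_h$ is not a $p$-th
power. So $\omega_0$ is a non-zero element of
$\pi^{-N}(\Omega^1_F\oplus F\,d\log\pi)$, and therefore
$\omega(x)\notin\pi^{1-N}\Omega^1_R(\log)$. As $M\subset\Omega^1_R(\log)$, this
proves the lemma when $r=N$.

Otherwise we are in the ordinary case, $r=N+1$, and $p\nmid\ord a_j$ for some
$j\in J$. This $j$ is unique, as it equals $\ord_pN$. The coefficient of
$\pi^{-N}d\log\pi$ in $\omega_0$ is thus $(\ord a_j)\,c_j^{p^j}\neq0$. Hence
$\omega(x)\notin\pi^{-N}\Omega^1_R$. \qed

\section{Proof of Theorem \ref{main}}\label{proof}

Until \ref{end}, $r$ is any admissible integer and $B$ is the ring of \ref{defB}.

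\begin{lem}\label{dlog}
Let $a\in K^\times$ and $s=r-\varepsilon(a)$, so that $s\geq1$. Then
$\tau a/a=1+\pi^sz$, where $z\in B$ reduces to the class of $\pi^{-s}d\log a$ in
$E_r$.
\end{lem}

For a fixed $s\geq1$, the elements $a$ with this property form a group. For $s=r$
it contains $R^\times$, and also $\pi$ in the logarithmic case, by \ref{smooth}.
Consider the ordinary case. For $s=r-1$, the group contains $\pi$ by \ref{smooth},
and it contains $R^\times$, both classes being zero for a unit. For $s=r$, it
contains $\pi^p$, because $d\log\pi^p=0$ and
\[
(\tau\pi/\pi)^p\in1+\pi^{p(r-1)}B\subset1+\pi^{r+1}B .
\]
This covers all $a$. \qed

\begin{prop}\label{taylor}
For $x\in\Fil_r$, the element $\tau x-x$ of $\CW(B[1/\pi])$ lies in $\CW(B)$. Its
reduction modulo $\pi$ is $\sy{\ell_r(x)}_0$.
\end{prop}

Both $\tau x-x$ and $\sy{\ell_r(x)}_0$ are additive in $x$. By \ref{gen}, we may
assume that $x=\sy a_j$ has weight at most $r$.

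Over the torsion-free ring $\mZ[Y]/(Y^2)$, the Witt vectors $[1+Y]-1$ and
$(Y,Y,\dots)$ are equal, since both have ghost components $p^iY$. So over $\mZ[Y]$
we have $[1+Y]-1=(Yu_0,Yu_1,\dots)$ with $u_i\in1+Y\mZ[Y]$. Write $\tau a=a(1+y)$
with $y=\pi^sz$ as in \ref{dlog}. In $\rW_{j+1}(B[1/\pi])$ we obtain
\begin{equation}
[\tau a]-[a]=[a]\bigl([1+y]-1\bigr)
=\bigl(a^{p^i}\pi^s\cdot z\,u_i(y)\bigr)_{0\leq i\leq j},
\end{equation}
with $u_i(y)\in1+\pi B$.

The factor $a^{p^i}\pi^s\in K$ has valuation $p^i\ord a+s$. For $i=j$ this is $r$
minus the weight, so it is non-negative. For $i<j$ it is positive: it is at least
$s$ if $\ord a\geq0$, and it decreases strictly with $i$ if $\ord a<0$. So all
components lie in $B$, and all but the last reduce to $0$. By \ref{dlog}, the last
reduces to the class of $a^{p^j}d\log a=\omega(x)$. \qed

\begin{prop}\label{key}
Let $\chi$ be a character of $G$ whose $p$-primary part is $\delta(x)$, with
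$x\in\Fil_r$. Let $\lambda\in B$ be any lift of $\ell_r(x)$. Then
\begin{equation}\label{formula}
\tau^*\chi-\chi=\delta(\lambda)\qquad\text{in }\mathrm H^1(\Spec B[1/\pi],\mQ/\mZ).
\end{equation}
\end{prop}

By \ref{taylor}, the classes $\delta(\tau x-x)$ and $\delta(\lambda)$ are defined
over $B$ and have the same reduction. They are equal because $B$ is henselian.

It remains to show that $\tau^*\chi'=\chi'$ when $\chi'$ has order prime to $p$.
On the inertia group, $\chi'$ is a faithful character of a tame quotient $\mu_e$.
It is invariant under conjugation by $G$, so $\mu_e\subset K$. Thus $\chi'$ is the
sum of an unramified character and a character of the Kummer extension
$K(\pi^{1/e})/K$. The two pull-backs of the first agree, because the two maps
$R\to B$ agree modulo $\pi$. The two pull-backs of the second agree, because by
Hensel's lemma $\tau$ fixes $\mu_e$ and $\tau\pi/\pi\in1+\pi B$ is an $e$-th
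power. \qed

\begin{cor}\label{slope}
Under the hypotheses of \ref{key}, we have $\chi(G^j)=0$ for $j>r$, and
$p\chi(G^r)=0$. Moreover, $\chi(G^r)=0$ if and only if $\ell_r(x)=0$. In
particular, $\ell_r(x)$ depends only on $\delta(x)$.
\end{cor}

Take for $\lambda$ an $R$-linear form in the $T_i$, with $\lambda=0$ if
$\ell_r(x)=0$. Extend scalars to a finite extension $K'$ of $K$ on which $\chi$
vanishes. By \eqref{formula}, $\tau^*\chi$ becomes the class of the covering
\[
Y^p-Y=\lambda
\]
of the polydisc. This class is killed by $p$. We now apply \eqref{crit}.

On $D_j$ with $j>r$, the function $\lambda$ has norm less than $1$, so
$Y=-\sum_{i\geq0}\lambda^{p^i}$ is a solution. On $D_r$, a solution in $K'\sy T$
has Gauss norm at most $1$. It therefore reduces to a polynomial $\overline Y$ with
$\overline Y^p-\overline Y=\ell_r(x)$. Comparing degrees forces $\ell_r(x)=0$, in
which case $Y=0$ is indeed a solution. For the last assertion, apply this to the
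difference of two vectors with the same image under $\delta$. \qed

\subsection{}\label{end}
We now prove Theorem \ref{main}. Let $r$ be the conductor of $\chi$, and let
$x\in\Fil_r$ represent its $p$-primary part. By \ref{reduce}, that part also has a
reduced representative $x'$. This vector is not in $\CW(R)$, since $r$ is
admissible. Let $r'$ be the largest weight of its terms. Then $x'\in\Fil_{r'}$, so
$r'\geq r$ and $r'$ is admissible.

By \ref{nonzero} and \ref{slope} applied to $x'$, we have $\chi(G^{r'})\neq0$. By
\ref{slope} applied to $x$, we have $\chi(G^j)=0$ for $j>r$. Hence $r'=r$. By
\ref{slope} again, the group $\chi(G^r)$ has order $p$, and
$\rsw(\chi)=-\ell_r(x)\neq0$. Since $\psi(1)-1$ is a unit, the invariants of $G^j$
in $\cF_{\bar\eta}$ are zero for $j\leq r$. They are the whole stalk for $j>r$.
This proves (i).

By \eqref{formula}, $\tau^*\cF$ is isomorphic over $B\otimes_R\overline K$ to the
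rank one sheaf with character $\psi\circ\delta(\lambda)$, which is defined on all
of $\Spec B$. So \ref{nearby} gives
\[
\nu_r(\cF)\simeq\cN(\ell_r(x))=\cN(-\rsw(\chi)).
\]
By \ref{fourier}, $\ttC_r(\cF)$ is the point $-\rsw(\chi)$. This proves (ii). \qed

\begin{rema}
In the ordinary case with $p=r=2$, the last step of \ref{dlog} leaves a quadratic
term. This case lies outside \cite[9.10]{AS09}, and the refined conductor itself
must be modified there; see \cite{Ya}.
\end{rema}

\section{Complement: the case of a perfect residue field}\label{perf}

\subsection{}\label{perfhyp}
Suppose that $F=k$. For $r>0$, the logarithmic group of index $r$ and the ordinary
group of index $r+1$ both equal the classical upper ramification group
$G^r_{\rm cl}$ \cite[3.7, 3.15]{AS02}. Let $\cF\neq0$ be a constructible sheaf of
flat $\Lambda$-modules on $\eta$, of any rank. Let $r>0$ be a rational number such
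that $G^r_{\rm cl}$ has no non-zero invariants in $\cF_{\bar\eta}$ and
$G^{r+}_{\rm cl}$ acts trivially. The slope of $\cF$ is $r$ in the logarithmic case
and $r+1$ in the ordinary case.

Let $L/K$ be the Galois extension cut out by $\cF$, and let $\fm_L$ be the maximal
ideal of $R_L$. The dilatation is now formed with $R_L$ as second factor, and
$\pi^r$ is replaced by an element of $R_L$ whose valuation is the slope. Such an
element appears in the proof below. Statements \ref{smooth}--\ref{nearby} hold with
the same proofs, with reduction and henselization taken along $\fm_L$. Write
$\ttC(\cF)$ for the resulting support.

\begin{prop}[{\cite[9.14]{AS09}}]
In both cases, $\ttC(\cF)$ is finite and does not contain the origin.
\end{prop}

We carry out over $B$ a classical computation with an Eisenstein polynomial;
compare \cite[\S1]{Sa20}. Let $R_1=k_1[[\pi]]$ be the ring of integers of the
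maximal unramified subextension of $L$. Extend $\tau$ to a $k_1$-linear map
$R_1\to B$. Let $\alpha$ be a uniformizer of $L$, and let $g\in R_1[X]$ be its
minimal polynomial. Let $I$ be the inertia group of $L/K$. The image $H$ of
$G^r_{\rm cl}$ is its last non-trivial ramification subgroup. Choose
$\sigma_0\neq1$ in $H$, and put
\[
\beta=\sigma_0\alpha-\alpha,\qquad
c=\beta^{|H|}\prod_{\sigma\in I\smallsetminus H}(\alpha-\sigma\alpha).
\]
By \cite[IV, \S2 Prop.~7 and \S3 Lemme~3]{Se}, the map
$\sigma\mapsto y_\sigma=(\sigma\alpha-\alpha)/\beta\bmod\fm_L$ embeds $H$ in the
additive group of $k_1$, and $\ord c=r+1$. Factoring $g$ shows that
$c^{-1}g(\alpha+\beta Y)$ has integral coefficients and reduces to the separable
additive polynomial $Q(Y)=\prod_{\sigma\in H}(Y-y_\sigma)$.

By \ref{smooth}, we have $\tau a-a\in cB$ for $a\in R_1$, and $(\tau a-a)/c$
reduces to a non-zero linear form when $a$ is a uniformizer. (In the logarithmic
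case, write $a=a_0+\pi b$ with $a_0\in k_1$.) Let $T$ be this form for $a=g(0)$,
so that $B/\fm_LB=k_1[T]$. Then the polynomial
\[
h(Y)=c^{-1}(\tau g)(\alpha+\beta Y)\in B[Y]
\]
reduces to $Q(Y)+T$. Let $B'$ be the $H$-torsor over $B$ that lifts the isogeny
$Q(Y)=-T$, on which $\sigma$ acts by $Y\mapsto Y+y_\sigma$. By Hensel's lemma, $Y$
lifts to a unique root $\widetilde Y\in B'$ of $h$. So $\tau$ extends to
$\widetilde\tau\colon R_L\to B'$ with
$\widetilde\tau\alpha=\alpha+\beta\widetilde Y$.

This map is $H$-equivariant. Indeed, for $\sigma\in H$, write
$\sigma\alpha=f(\alpha)$ with $f\in R_1[X]$ of degree less than $|I|$. Since
$\sigma\alpha\equiv\alpha\bmod\fm_L^2$, we have $f'(\alpha)\equiv1\bmod\fm_L$. As
$c\in\beta\fm_L$, it follows that
\[
\widetilde\tau(\sigma\alpha)=(\tau f)(\alpha+\beta\widetilde Y)
\equiv\sigma\alpha+\beta\widetilde Y\mod\beta\fm_LB'.
\]
Thus $(\widetilde\tau(\sigma\alpha)-\alpha)/\beta$ is a root of $h$ lifting
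$Y+y_\sigma$. By uniqueness it equals $\sigma\widetilde Y$.

Consequently $\tau^*\cF$ extends to the locally constant sheaf on $\Spec B$
defined by $B'$ and the $H$-module $\cF_{\bar\eta}$. This module is a direct sum of
eigenspaces for characters $\psi\circ\theta$, where $\theta\colon H\to\mF_p$ is
non-zero. Each such $\theta$ pushes the connected isogeny $Q(Y)=-T$ to a
non-trivial extension of $\mathbb G_a$ by $\mF_p$, that is, to the
Artin--Schreier covering of a linear form $\ell_\theta\neq0$. By \ref{nearby} and
\ref{fourier}, $\ttC(\cF)$ is the finite set of the $\ell_\theta$ that occur. \qed

\end{document}
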